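\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rt}{\mathbb{R}^d_{\theta}}

\begin{document}

\title[Fujita's theorem on quantum Euclidean spaces]{A short proof of Fujita's theorem on quantum Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of McDonald, Ruzhansky, Shaimardan and Tulenov that $1+\frac2d$ is the critical exponent of the semilinear heat equation on quantum Euclidean spaces. For nonexistence, we evaluate a solution in the translates of one state and obtain a scalar differential inequality on $\R^d$. For global existence, we apply the contraction principle once, with a Lipschitz estimate taken from the binomial series. The argument also covers the differential inequality at the critical exponent, and it requires smallness of the initial datum only in $L^{d(p-1)/2}$.
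\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\geq2$ and $1<p<\infty$, and let $\Delta=-\sum_j\partial_{x_j}^2$ be the positive Laplacian on $\R^d$. The long-time behaviour of nonnegative solutions of
\begin{equation}\label{eq:classical}
\partial_tu+\Delta u=u^p,\qquad (t,x)\in(0,\infty)\times\R^d,
\end{equation}
is governed by the number
$$
p_F:=1+\frac2d .
$$
Fujita \cite{Fujita} proved that no non-trivial nonnegative solution is global when $p<p_F$, and that small data give global solutions when $p>p_F$. The exponent $p_F$ itself belongs to the first regime \cite{Hayakawa,KST,Weissler}. We refer to \cite{QS} for the classical theory, and to \cite{LSZ,CFL} for versions in which $\Delta$ is replaced by the generator of a sub-Markovian semigroup on a measure space.

The quantum Euclidean space $\Rt$ is a deformation of $\R^d$ whose coordinates have commutators prescribed by a real antisymmetric matrix $\theta$. It has $L^p$-spaces, translations and a Laplacian $\Delta_\theta$; see \cite{GJP,MSX}. Nonlinear evolution equations on $\Rt$ were studied by McDonald \cite{Mc}, by Ruzhansky, Shaimardan and Tulenov \cite{RST}, and by Chen and Hong \cite{CH}. The counterpart of \eqref{eq:classical} is the problem
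\begin{equation}\label{eq:problem}
\partial_tu(t)+\Delta_\theta u(t)=u(t)^p,\quad t>0,\qquad u(0)=u_0\geq0,
\end{equation}
in which $u(t)$ is a positive operator. McDonald, Ruzhansky, Shaimardan and Tulenov \cite[Theorem 7.2]{MRST} proved that its critical exponent is again $p_F$. As they point out, there are two obstacles: $u\mapsto u^p$ does not preserve the operator order, and $\Rt$ has no dilations.

Their proof, the only one known to us, runs as follows. The nonexistence part combines the operator Jensen inequality for completely positive maps, a Tauberian characterisation of $L^1(\Rt)$, and the long-time asymptotics of the heat flow. The existence part uses double operator integrals to estimate differences of powers. A global solution is then constructed in $L^q(\Rt)$, identified for small times with a separately constructed bounded local solution, and shown to remain bounded by a bootstrap.

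The purpose of this paper is to prove the same theorem without these steps. We use two observations.
\begin{enumerate}
\item If $v$ is a density operator and $T_x$ denotes translation by $x\in\R^d$, then the scalar Jensen inequality shows that $F(t,x)=\tau_\theta(u(t)T_xv)$ is a supersolution of the \emph{commutative} equation \eqref{eq:classical}. Dilations are available for $F$, and one rescaled cut-off function gives $F=0$ for all $p\leq p_F$ at once.
\item The binomial series shows that $u\mapsto u^p$ is Lipschitz on bounded sets of positive operators. This suffices for existence, because the $L^q$-decay and the boundedness of the solution are propagated by one and the same estimate. A single fixed point argument therefore produces a bounded global solution.
\end{enumerate}
The resulting Theorem \ref{thm:main} is slightly stronger than \cite[Theorem 7.2]{MRST}. At $p=p_F$ it applies to the differential inequality and not only to the equation, and for $p>p_F$ the norm $\|u_0\|_\infty$ need not be small. Beyond textbook analysis, we assume only the basic properties of $\Rt$ listed in Section \ref{sec:prelim}. In particular, the scalar nonexistence theorem and the heat kernel estimates are proved below. The inequality for differences of powers of unbounded operators in \cite[Theorem 4.1]{MRST}, which has its own interest, is neither used nor reproved.

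The individual tools are classical. The function $F$ is a Berezin-type symbol, or a convolution of two operators in the sense of Werner \cite{Werner}, and Jensen's inequality is applied to it as in the proof of the Berezin--Lieb inequality; see \cite{LS}. Jensen's inequality for a state also appears, together with the operator version, in \cite[Lemma 6.1]{MRST}. The scalar argument is the test function method \cite{BP,MP,Zhang}, with the form of cut-off used by Ikeda and Sobajima \cite{IS}. The time-weighted $L^q$-norm goes back to Weissler \cite{Weissler} and is used in \cite{MRST} as well, and the exponentially weighted metric is due to Bielecki \cite{Bielecki}. The Lipschitz estimate is a special case of known results (see \cite{Peller} and compare \cite[Corollary 4.2]{MRST}), and proving such estimates by power series is folklore. Our contribution is the reduction of the noncommutative theorem to these tools.

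\section{Preliminaries}\label{sec:prelim}

We use the normalisations of \cite{MRST}. The facts recalled in the first two subsections can be found in \cite{GJP,MSX,Mc}, and the general theory of noncommutative $L^p$-spaces in \cite{PX}.

\subsection{The algebra $L^\infty(\Rt)$ and its trace}
Fix a real antisymmetric $d\times d$ matrix $\theta$. The unitaries
$$
(U_\theta(\xi)g)(s)=e^{i(\xi,s)}g\big(s-\tfrac12\theta\xi\big),\qquad \xi\in\R^d,\quad g\in L^2(\R^d),
$$
satisfy $U_\theta(\xi)U_\theta(\eta)=e^{\frac i2(\xi,\theta\eta)}U_\theta(\xi+\eta)$ and generate a von Neumann algebra, denoted by $L^\infty(\Rt)$. The operators
$$
\lambda_\theta(f)=\int_{\R^d}f(\xi)U_\theta(\xi)\,d\xi,\qquad f\in\mathcal S(\R^d),
$$
form a $*$-algebra $\mathcal S(\Rt)$, which is given the topology of $\mathcal S(\R^d)$. There is a faithful normal semifinite trace $\tau_\theta$ on $L^\infty(\Rt)$ such that
\begin{equation}\label{eq:trace}
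\tau_\theta\big(\lambda_\theta(f)U_\theta(\xi)^*\big)=(2\pi)^df(\xi),\qquad f\in\mathcal S(\R^d),\quad \xi\in\R^d.
\end{equation}
We write $\|y\|_a=\tau_\theta(|y|^a)^{1/a}$ for the norm of $L^a(\Rt)$, $1\leq a<\infty$, and $\|y\|_\infty$ for the operator norm. These norms satisfy H\"older's inequality. The space $\mathcal S(\Rt)$ embeds continuously in every $L^a(\Rt)$, and it is dense if $a<\infty$.

\subsection{Differential calculus}
The translations $T_x$, $x\in\R^d$, are the trace-preserving $*$-automorphisms of $L^\infty(\Rt)$ with $T_xU_\theta(\xi)=e^{i(x,\xi)}U_\theta(\xi)$. They act isometrically on each $L^a(\Rt)$, and the action is strongly continuous if $a<\infty$. On $\mathcal S(\Rt)$, the translations and the Laplacian are given by
$$
T_x\lambda_\theta(f)=\lambda_\theta(e^{i(x,\cdot)}f),\qquad \Delta_\theta\lambda_\theta(f)=\lambda_\theta(|\cdot|^2f).
$$
Hence, for $v\in\mathcal S(\Rt)$, the map $x\mapsto T_xv$ is smooth with values in $L^1(\Rt)$, and its Laplacian in the variable $x$ is
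\begin{equation}\label{eq:intertwine}
\Delta(T_xv)=\Delta_\theta T_xv.
\end{equation}

\subsection{States}
Let $\omega$ be a state on $L^\infty(\Rt)$ and let $0\leq y\in L^\infty(\Rt)$. The functional $g\mapsto\omega(g(y))$ is integration against a probability measure on the spectrum of $y$. So the scalar Jensen inequality gives
\begin{equation}\label{eq:jensen}
\omega(y)^a\leq\omega(y^a),\qquad 1\leq a<\infty.
\end{equation}

\section{Heat kernel on quantum Euclidean spaces}

With $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, the heat semigroup is
$$
e^{-t\Delta_\theta}y=\int_{\R^d}G_t(x)T_{-x}y\,dx,\qquad y\in L^a(\Rt),\quad t>0,
$$
where the integral is a Bochner integral for $a<\infty$ and a weak$^*$ integral for $a=\infty$. Thus $e^{-t\Delta_\theta}\lambda_\theta(f)=\lambda_\theta(e^{-t|\cdot|^2}f)$. Being an average of translations, $e^{-t\Delta_\theta}$ is positive, unital and contractive on every $L^a(\Rt)$, and it tends strongly to the identity as $t\to0$ if $a<\infty$. For all $1\leq a\leq\infty$ it depends continuously on $t>0$ in the operator norm of $L^a(\Rt)$, because $t\mapsto G_t$ is continuous in $L^1(\R^d)$.

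The following smoothing estimate is known \cite[Lemma 3.12]{Mc}. We only need it for positive operators, where it has a direct proof.

\begin{lem}\label{lem:heat}
Let $1\leq a<\infty$, $a\leq b\leq\infty$ and $0\leq y\in L^a(\Rt)\cap L^\infty(\Rt)$. Then
$$
\|e^{-t\Delta_\theta}y\|_b\leq t^{-\frac d2(\frac1a-\frac1b)}\|y\|_a,\qquad t>0.
$$
\end{lem}

\begin{proof}
For $v=\lambda_\theta(f)\in\mathcal S(\Rt)$, formula \eqref{eq:trace} gives $|f|\leq(2\pi)^{-d}\|v\|_1$, so
$$
\|e^{-t\Delta_\theta}v\|_\infty\leq\int_{\R^d}e^{-t|\xi|^2}|f(\xi)|\,d\xi\leq t^{-d/2}\|v\|_1 .
$$
By density, $\|e^{-t\Delta_\theta}v\|_\infty\leq t^{-d/2}\|v\|_1$ for all $v\in L^1(\Rt)$. If $\omega$ is a state, then so is $\omega\circ e^{-t\Delta_\theta}$, and \eqref{eq:jensen} yields
$$
\omega(e^{-t\Delta_\theta}y)^a\leq\omega\big(e^{-t\Delta_\theta}(y^a)\big)\leq t^{-d/2}\|y\|_a^a .
$$
Taking the supremum over $\omega$ proves the case $b=\infty$. The other cases follow from contractivity on $L^a(\Rt)$ and the inequality $\|z\|_b\leq\|z\|_a^{a/b}\|z\|_\infty^{1-a/b}$.
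\end{proof}

\begin{cor}\label{cor:heat}
Let $1<p\leq q<\infty$ and $0\leq y\in L^q(\Rt)\cap L^\infty(\Rt)$. For $b\in\{q,\infty\}$ we have
$$
\|e^{-t\Delta_\theta}(y^p)\|_b\leq t^{-\frac{d(p-1)}{2q}}\|y\|_q^{p-1}\|y\|_b,\qquad t>0.
$$
\end{cor}

\begin{proof}
Put $\frac1a=\frac{p-1}q+\frac1b\leq1$. By H\"older's inequality, $\|y^p\|_a\leq\|y\|_q^{p-1}\|y\|_b$. Now apply Lemma \ref{lem:heat} to $y^p$.
\end{proof}

\section{Nonlinearity estimate}

The next lemma takes the place of double operator integrals.

\begin{lem}\label{lem:lip}
For every $p>1$ there is a constant $c_p>0$ with the following property. If $1\leq a\leq\infty$, $N>0$, and $A,B\in L^a(\Rt)$ satisfy $0\leq A,B\leq N$, then
$$
\|A^p-B^p\|_a\leq c_pN^{p-1}\|A-B\|_a .
$$
\end{lem}

\begin{proof}
Since $\binom pn=O(n^{-p-1})$ and $p>1$, the sum $c_p:=\sum_{n\geq1}n\big|\binom pn\big|$ is finite, and $s^p=\sum_{n\geq0}\binom pn(s-1)^n$ uniformly on $[0,1]$. By homogeneity we may take $N=1$. Then
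$$
A^p-B^p=\sum_{n\geq1}\binom pn\sum_{j=0}^{n-1}(A-1)^j(A-B)(B-1)^{n-1-j}
$$
in operator norm. As $A-1$ and $B-1$ are contractions, each of the $n$ terms of the inner sum has $L^a$-norm at most $\|A-B\|_a$. So the series also converges absolutely in $L^a(\Rt)$, with the stated bound.
\end{proof}

\section{Fujita-type results}

We first fix the two notions of solution and then state the theorem.

\begin{definition}\label{def:solutions}
A nonnegative function $u\in C((0,\infty),L^\infty(\Rt))$ is a \emph{distributional solution} of
\begin{equation}\label{eq:ineq}
\partial_tu(t)+\Delta_\theta u(t)\geq u(t)^p
\end{equation}
if, for every $0\leq v\in\mathcal S(\Rt)$,
\begin{equation}\label{eq:weak}
\frac d{dt}\tau_\theta(u(t)v)+\tau_\theta(u(t)\Delta_\theta v)\geq\tau_\theta(u(t)^pv)
\end{equation}
in the sense of distributions on $(0,\infty)$. For the corresponding equation, we require equality in \eqref{eq:weak}.

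For $p\leq m\leq\infty$, a nonnegative function $u:[0,\infty)\to L^m(\Rt)$ is a \emph{global mild solution} of \eqref{eq:problem} in $L^m(\Rt)$ if
\begin{equation}\label{eq:mild}
u(t)=e^{-t\Delta_\theta}u_0+\int_0^te^{-(t-s)\Delta_\theta}\big(u(s)^p\big)\,ds,\qquad t\geq0.
\end{equation}
Here the integral is a weak$^*$ integral if $m=\infty$, and a Bochner integral in $L^{m/p}(\Rt)$ otherwise.
\end{definition}

\begin{thm}\label{thm:main}
Let $1<p<\infty$ and $p_F=1+\frac2d$.
\begin{enumerate}[{\rm (i)}]
\item If $p\leq p_F$, then $u=0$ is the only nonnegative distributional solution of \eqref{eq:ineq} in $C((0,\infty),L^\infty(\Rt))$. In particular, the same is true of the equation $\partial_tu+\Delta_\theta u=u^p$.
\item Let $p>p_F$, and put $r=\frac{d(p-1)}2$ and $q=r+p-1$. There is $\varepsilon_0>0$, depending only on $d$ and $p$, such that for every $0\leq u_0\in L^r(\Rt)\cap L^\infty(\Rt)$ with $\|u_0\|_r\leq\varepsilon_0$, the problem \eqref{eq:problem} has a global mild solution
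$$
0\leq u\in C([0,\infty),L^r(\Rt))\cap C((0,\infty),L^\infty(\Rt))
$$
in $L^\infty(\Rt)$. It satisfies
$$
\|u(t)\|_q\leq2t^{-1/q}\|u_0\|_r,\qquad\|u(t)\|_\infty\leq2\|u_0\|_\infty,\qquad t>0.
$$
\end{enumerate}
\end{thm}

\begin{rem}
Part (i) contains parts (i) and (ii) of \cite[Theorem 7.2]{MRST}, and part (ii) contains part (iii) of that theorem. In \cite{MRST}, the inequality \eqref{eq:weak} is imposed at every $t>0$. This implies our condition: if $g'\geq h$ everywhere and $h$ is continuous, then $g(t)-\int_1^th$ is nondecreasing by the mean value theorem, so $g'\geq h$ as distributions.
\end{rem}

We deduce part (i) from the following classical fact about scalar functions; see \cite{MP,QS}.

\begin{lem}\label{lem:scalar}
Let $1<p\leq p_F$ and $Q=(0,\infty)\times\R^d$. If $F:Q\to[0,\infty)$ is continuous and
\begin{equation}\label{eq:scalar}
\int_QF^p\varphi\,dt\,dx\leq\int_QF\,(\Delta\varphi-\partial_t\varphi)\,dt\,dx\qquad\text{for all }0\leq\varphi\in C_c^\infty(Q),
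\end{equation}
then $F=0$.
\end{lem}

\begin{proof}
Put $p'=\frac p{p-1}$, so that $p\leq p_F$ means $p'\geq1+\frac d2$. Fix an integer $k\geq2p'$ and a smooth $\psi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $R\geq1$, let
$$
\phi_R(t,x)=\psi\Big(\frac{t+|x|^2}R\Big)^k,\qquad E_R=\{(t,x)\in Q:\ R\leq t+|x|^2\leq2R\}.
$$
Below, $C$ denotes constants independent of $R$. The chain rule and the inequality $k-2\geq k/p$ give
$$
|\Delta\phi_R-\partial_t\phi_R|\leq CR^{-1}\phi_R^{1/p}\mathbf 1_{E_R},
$$
and $E_R$ has Lebesgue measure $CR^{1+d/2}$.

Let $\chi:(0,\infty)\to[0,1]$ be smooth, nondecreasing and zero near $t=0$, and put $d\mu=\chi(t)\,dt\,dx$. Take $\varphi=\chi\phi_R$ in \eqref{eq:scalar} and discard the nonpositive term containing $\chi'$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\begin{aligned}
I_R:=\int_QF^p\phi_R\,d\mu
&\leq CR^{-1+(1+d/2)/p'}\Big(\int_{E_R}F^p\phi_R\,d\mu\Big)^{1/p}\\
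&\leq C\Big(\int_{E_R}F^p\phi_R\,d\mu\Big)^{1/p}.
\end{aligned}
\end{equation}
Since $I_R$ is finite and $I_R\leq CI_R^{1/p}$, the numbers $I_R$ are bounded, and Fatou's lemma gives $F^p\in L^1(\mu)$. The last integral in \eqref{eq:holder} therefore tends to $0$ as $R\to\infty$, whence $\int_QF^p\,d\mu=0$. As $\chi$ was arbitrary, $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm (i)}]
Let $u\geq0$ be a distributional solution of \eqref{eq:ineq}. Fix $0\leq v\in\mathcal S(\Rt)$ with $\tau_\theta(v)=1$, and set
$$
F(t,x)=\tau_\theta(u(t)T_xv)\geq0,\qquad (t,x)\in Q.
$$
The function $F$ and its $x$-derivatives are continuous on $Q$. By \eqref{eq:intertwine}, and by \eqref{eq:jensen} for the state $y\mapsto\tau_\theta(yT_xv)$, we have
$$
\tau_\theta(u(t)\Delta_\theta T_xv)=\Delta F(t,x),\qquad\tau_\theta(u(t)^pT_xv)\geq F(t,x)^p.
$$
So \eqref{eq:weak}, with $T_xv$ in place of $v$, shows that for each $x$
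$$
\partial_tF(\cdot,x)+\Delta F(\cdot,x)\geq F(\cdot,x)^p
$$
as distributions on $(0,\infty)$. Testing against $\varphi(\cdot,x)$, integrating over $x$ and integrating by parts, we obtain \eqref{eq:scalar}. Thus $F=0$ by Lemma \ref{lem:scalar}.

In particular $\tau_\theta(u(t)v)=0$. Taking $v=ww^*/\|w\|_2^2$, we find that $\|u(t)^{1/2}w\|_2=0$ for every nonzero $w\in\mathcal S(\Rt)$. Since $\mathcal S(\Rt)$ is dense in $L^2(\Rt)$, it follows that $u(t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm (ii)}]
The assumption $p>p_F$ means that $r>1$. Hence $q>\max\{p,r\}$, and
$$
\kappa:=\int_0^1(1-\sigma)^{-r/q}\sigma^{-p/q}\,d\sigma<\infty .
$$
Define $\varepsilon_0$ by $2\kappa(2\varepsilon_0)^{p-1}=1$. We may assume that $u_0\neq0$. Put
$$
h_q(t)=t^{-1/q}\|u_0\|_r,\qquad h_\infty(t)=\|u_0\|_\infty,\qquad\Lambda=c_p(2\|u_0\|_\infty)^{p-1}.
$$
Let $X=L^r(\Rt)\cap L^\infty(\Rt)$, with norm $\|y\|_X=\max\{\|y\|_r,\|y\|_\infty\}$, and note that $\|y\|_q\leq\|y\|_X$. Consider the Banach space of continuous functions $u:(0,\infty)\to X$ with
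$$
\|u\|_*:=\sup_{t>0}e^{-2\Lambda t}\|u(t)\|_X<\infty .
$$
Let $\Omega$ be the closed subset defined by
$$
u(t)\geq0,\qquad\|u(t)\|_b\leq2h_b(t)\qquad\text{for }t>0\text{ and }b\in\{q,\infty\}.
$$
It contains $0$. For $u\in\Omega$, denote the right side of \eqref{eq:mild} by
$$
(\mathcal Au)(t)=e^{-t\Delta_\theta}u_0+t\int_0^1e^{-t(1-\sigma)\Delta_\theta}\big(u(t\sigma)^p\big)\,d\sigma .
$$
By Lemma \ref{lem:lip}, the function $s\mapsto u(s)^p$ is continuous in $X$ and bounded on bounded intervals. So the integral is a Bochner integral in $X$, and $\mathcal Au$ is nonnegative and, by dominated convergence, continuous on $(0,\infty)$.

For $u,\tilde u\in\Omega$, the same lemma gives
$$
\|(\mathcal Au)(t)-(\mathcal A\tilde u)(t)\|_X\leq\Lambda\int_0^t\|u(s)-\tilde u(s)\|_X\,ds\leq\tfrac12e^{2\Lambda t}\|u-\tilde u\|_* .
$$
Thus $\|\mathcal Au-\mathcal A\tilde u\|_*\leq\frac12\|u-\tilde u\|_*$. Since $\|\mathcal A0\|_*\leq\|u_0\|_X$, this also shows that $\|\mathcal Au\|_*<\infty$.

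It remains to check that $\mathcal A$ preserves the two bounds defining $\Omega$. Let $b\in\{q,\infty\}$. Since $\frac d2(\frac1r-\frac1q)=\frac1q$, Lemma \ref{lem:heat} and contractivity on $L^\infty(\Rt)$ give $\|e^{-t\Delta_\theta}u_0\|_b\leq h_b(t)$. Moreover, $h_b(t\sigma)\leq\sigma^{-1/q}h_b(t)$ for $0<\sigma<1$. By Corollary \ref{cor:heat},
\begin{align*}
\|(\mathcal Au)(t)\|_b
&\leq h_b(t)+t\int_0^1\big(t(1-\sigma)\big)^{-r/q}\big(2\varepsilon_0(t\sigma)^{-1/q}\big)^{p-1}\,2h_b(t\sigma)\,d\sigma\\
&\leq\big(1+2\kappa(2\varepsilon_0)^{p-1}\big)h_b(t)=2h_b(t),
\end{align*}
where the powers of $t$ cancel because $r+p-1=q$.

Hence $\mathcal A$ is a contraction of $\Omega$ into itself, and it has a fixed point $u$. Set $u(0)=u_0$. Then $u$ satisfies \eqref{eq:mild} and the stated bounds. Finally, $\|u(t)-e^{-t\Delta_\theta}u_0\|_X=O(t)$ as $t\to0$, so $u$ is continuous at $t=0$ in $L^r(\Rt)$.
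\end{proof}

\begin{rem}
The function $u$ just constructed is also a global mild solution in $L^m(\Rt)$ for every finite $m>\max\{p,r\}$, which includes all the exponents used in \cite{MRST}. Indeed, the integrand in \eqref{eq:mild} has $L^{m/p}$-norm at most $\|u(s)\|_m^p\leq\|u(s)\|_X^p$, which is bounded on $(0,t)$. Its pairing with each element of $\mathcal S(\Rt)$ is continuous in $s$, and $\mathcal S(\Rt)$ is dense in the dual of the separable space $L^{m/p}(\Rt)$. By Pettis' theorem the integrand is Bochner integrable in $L^{m/p}(\Rt)$, and pairing with $\mathcal S(\Rt)$ shows that the value of the integral is unchanged.
\end{rem}

\end{document}
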